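\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dt}{\partial_t}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\da}{d^{\mathfrak a}}
\def\curl{\operatorname{curl}}
\def\Div{\operatorname{div}}
\def\supp{\operatorname{supp}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{On the anomalous dissipation created by the Hall effect\\ in Leray-Hopf solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy balance for the viscous and resistive Hall-Magneto-Hydrodynamic equations, in three and in two and a half dimensions, with a source in $L^1_tL^2_x$ in the induction equation.
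First we prove that the energy identity holds when the magnetic field is exponentially integrable and the velocity is in $L^4$.
Then we prove that it fails for some Leray-Hopf solutions: under an arbitrarily small source, a smooth solution can lose all its magnetic energy at one instant. Meanwhile the viscous and Ohmic losses are arbitrarily small, the velocity is bounded, and the field grows only like a power of a logarithm.
In two and a half dimensions this is impossible without the Hall term.
The example also shows that the exponent $2/3$ in the Onsager-type criterion of Dumas and Sueur is optimal for such sources.
Finally we show that the anomalous dissipation may take both signs, and may occur in a solution which is strongly continuous in time.
\end{abstract}

\tableofcontents

\section{Introduction}

Weak solutions to the Hall-Magneto-Hydrodynamic equations are known to exist with an energy inequality. Dumas and Sueur \cite{DS} gave regularity conditions under which this inequality is an equality. Their conditions are more demanding with the Hall term than without it, and they raised the possibility that the Hall effect produces an anomalous dissipation of its own.

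We prove that it does, once the induction equation carries an arbitrarily small source in a class natural for the energy method. We also locate the threshold for this phenomenon within the scale of exponential integrability. We do not know how to remove the source.

\subsection{Presentation of the system}

The {\bf Hall-Magneto-Hydrodynamic equations (HMHD)} for a velocity $u$ and a magnetic field $B$, with current $J:=\curl B$, are
\begin{eqnarray}
\label{H1}
\dt u+u\cdot\nabla u+\nabla p&=&J\times B+\Delta u,\\
\label{H2}
\dt B-\curl(u\times B)+\curl(J\times B)&=&\Delta B+g,\\
\label{H3}
\Div u=\Div B&=&0 .
\end{eqnarray}
The source $g$ is divergence free; in our examples it is the curl of an applied electromotive force. No force is applied to the fluid.
The fields take values in $\R^3$ and depend on $x\in\R^d$, with $d=3$ or $d=2$. In the second case $\partial_3=0$, and one speaks of two and a half dimensions.

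Deleting the Hall term $\curl(J\times B)$ gives the {\bf MHD equations}. Deleting the fluid gives the {\bf electron MHD equations (EMHD)}
\begin{equation}
\label{EMHD}
\dt B+\curl(J\times B)=\Delta B+g,\qquad \Div B=0 .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $L^pL^q$ for $L^p_tL^q_x$.

\subsection{The formal energy identities}

Let $\mathcal E:=\frac12(\|u\|^2+\|B\|^2)$ and $\mathcal D:=\|\curl u\|^2+\|J\|^2$. For smooth solutions the global defect
\begin{equation}
\label{global}
\mathcal A(t):=\mathcal E(t)-\mathcal E(0)+\int_0^t\mathcal D\,ds-\int_0^t\!\!\int_{\R^d}g\cdot B\,dx\,ds
\end{equation}
vanishes. So does the local anomalous dissipation
\begin{equation}
\label{local}
\da:=\tfrac12\dt\big(|u|^2+|B|^2\big)+|\curl u|^2+|J|^2+\Div f-g\cdot B,
\end{equation}
where
\[
f:=\big(\tfrac12|u|^2+p\big)u+B\times(u\times B)+(\curl u)\times u+J\times B+(J\times B)\times B .
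\]
The sign convention is that of \cite{DS}: a loss of energy corresponds to $\da\leq0$. For \eqref{EMHD} we use the same formulas with $u=0$.

\subsection{Physical motivations}

The Hall term supports whistler waves. On a background field $G$, a wave with wave vector $\xi$ has frequency $|\xi|\,G\cdot\xi$. If $G$ is not uniform, the wave is refracted and its wavelength may shrink while its energy stays the same. The question is whether energy can reach infinite wave numbers in this way before the resistivity removes it.

A rough count suggests the answer. At wave number $2^j$, a field of amplitude $a_j$ needs a time at least $4^{-j}/a_j$ to change scale. During that time the resistivity takes a fraction $1/a_j$ of its energy. Some energy can therefore get through only if $\sum_j1/a_j<\infty$. The borderline $a_j\sim j$ corresponds to exponential integrability of $B$.

\subsection{Earlier work around Onsager's conjecture}

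For the Navier-Stokes equations the energy identity holds when $u\in L^4L^4$ (Lions \cite{Lions}), under Besov conditions of order $1/3$ \cite{CET,CCFS}, and at a first singular time of Type I (Leslie and Shvydkoy \cite{LS}).
Cheskidov and Luo \cite{CL} built forced solutions, smooth before some time, whose energy jumps at that time. Their force lies in $L^{2-\eps}H^{-1}$, just outside the setting of Leray's theory.
Forces in $L^1L^2$ are those used by Albritton, Bru\'e and Colombo \cite{ABC} to prove non-uniqueness of Leray-Hopf solutions. The forced singular solutions of Galdi and Gazzola \cite{GG} satisfy the energy identity.

For the HMHD equations, \cite[Theorem 9]{DS} gives $\da=0$ when $B\in L^4_{\rm loc}$ and, locally,
\begin{equation}
\label{DScond}
u\in\widetilde L^3\dot B^{1/3}_{3,c_0},\qquad B\in\widetilde L^3\dot B^{2/3}_{3,c_0}.
\end{equation}
Dai \cite{Dai} states that convex integration yields unforced weak solutions in $L^\infty L^2\cap L^2H^1$ with prescribed $\|J(t)\|$. No energy inequality is asserted for them, so they leave open whether that inequality can be strict. For ideal MHD, the flexible side of Onsager's conjecture is due to Giardi and Sz\'ekelyhidi \cite{GS}.

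Our construction borrows two ideas. The growth of the frequency of whistler packets in a non-uniform field is the mechanism of the ill-posedness results of Jeong and Oh \cite{JO}. Steering an ideal flow between states of equal energy by a very small force was introduced by Shnirelman \cite{Sh} for the Euler equations. In \cite{JO} the packet is a small perturbation of the background. Here the packet carries all the energy, and the background is so weak that the source can create it and remove it at little cost.

\subsection{Structure of the paper}

Section \ref{results} contains the statements. The sufficient condition is proved in Section \ref{positive}. Section \ref{tech} gathers the tools for the examples, Section \ref{step} carries out one step of the cascade, and Section \ref{proofmain} iterates it. Section \ref{proofvar} deals with the sign and the time structure of the anomalous dissipation.

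\section{Presentation of the results}
\label{results}

\subsection{A reminder of the weak theory}

\begin{Definition}
Let $g\in L^1L^2$. A {\rm weak solution} on $[0,T_1]$ is a distributional solution of \eqref{H1}-\eqref{H3} which belongs to $L^\infty L^2\cap L^2H^1$ and is weakly continuous in time with values in $L^2$.
It is a {\rm Leray-Hopf solution} if $\mathcal A(t)\leq0$ for all $t$.
It is {\rm suitable} if moreover $B\in L^4L^4$ and $\da\leq0$.
The same terms are used for \eqref{EMHD}.
\end{Definition}

For the existence theory we refer to \cite{ADFL,CDL}. The condition $B\in L^4L^4$ makes the flux $f$ locally integrable.

\subsection{A Lions-type condition}

Our first result is a criterion which involves no derivative of $B$.

\begin{Theorem}
\label{ThPos}
Let $(u,B)$ be a weak solution to the HMHD equations on $[0,T_1]$. Assume that $u\in L^4L^4$ and that, for some $c>0$,
\begin{equation}
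\label{exp}
\iint_{\{|B|>1\}}e^{c|B|}\,dx\,dt<\infty .
\end{equation}
Then $\mathcal A(t)=0$ for all $t\in[0,T_1]$.
\end{Theorem}

\subsection{Anomalous dissipation for the HMHD equations}

The main result says that slightly larger fields can dissipate anomalously.

\begin{Theorem}
\label{ThMain}
There is a constant $N$ with the following property. Let $d\in\{2,3\}$, $E>0$ and $\eps>0$. There exist a time $T\in(0,1)$, a source $g$, and a suitable Leray-Hopf solution $(u,B)$ to the HMHD equations on $[0,1]$ such that:
\begin{enumerate}[i)]
\item $u$, $B$ and $g$ are smooth on $[0,T)\times\R^d$, and $u(0)=0$. The fields $B$ and $g$ are supported in a fixed compact set and vanish for $t\geq T$.
\item One has
\[
\|g\|_{L^1L^2}+\|u\|_{L^\infty(L^2\cap L^\infty)}+\int_0^1\mathcal D\,dt+|\mathcal E(0)-E|\leq\eps .
\]
\item As $t\to T^-$, the measures $\frac12|B(t)|^2dx$ converge weakly to a measure $\mu$ of mass $E$, carried by a compact Lebesgue-null set. Moreover
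\[
\da=-\delta_T\otimes\mu,\qquad \mathcal A(t)=0\ \text{ for }t<T,\qquad \mathcal A(t)=-E\ \text{ for }t\geq T .
\]
\item For some constant $C$ and all $t<T$,
\[
\|B(t)\|_{L^\infty}+\sqrt{T-t}\,\|\nabla B(t)\|_{L^\infty}\leq C\,|\log(T-t)|^{N}.
\]
\end{enumerate}
The same statement, without $u$, holds for the EMHD equations.
\end{Theorem}

Part iv) has two consequences.
\begin{itemize}
\item The function $\exp(|B|^\kappa)$ is locally integrable for $\kappa<1/N$, and $B\in L^pL^\infty$ for all $p<\infty$. Thus \eqref{exp} cannot be replaced by any Lebesgue condition $L^pL^q$ other than boundedness, nor by $\exp(|B|^\kappa)\in L^1_{\rm loc}$ with a small $\kappa$.
\item By interpolation $B\in L^3C^s$ for every $s<2/3$. Since $u$ is bounded and in $L^2H^1$, it satisfies its part of \eqref{DScond}. Hence, in the presence of a source, the exponent $2/3$ in \eqref{DScond} cannot be lowered, even for suitable solutions and even in H\"older spaces.
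\end{itemize}

\subsection{A comparison with the MHD equations}

Without the Hall term, the proof of Theorem \ref{ThPos} only uses $u,B\in L^4L^4$. When $d=2$ this follows from Ladyzhenskaya's inequality. So in two and a half dimensions \emph{every} weak solution to the MHD equations, with any source in $L^1L^2$, satisfies the energy identity. The loss in Theorem \ref{ThMain} is therefore due to the Hall effect. When $d=3$ the fluid is not responsible either, since $u$ is bounded and small.

\subsection{Sign and time structure of the anomalous dissipation}

Two natural guesses are that the energy inequality fixes the sign of $\da$, and that an anomalous loss must show up as a jump of the energy. Both are false.

\begin{Theorem}
\label{ThVar}
Let $d\in\{2,3\}$, $E>0$ and $\eps>0$. There exist Leray-Hopf solutions to the HMHD equations, with smooth compactly supported data, $B\in L^4L^4$ and $\|g\|_{L^1L^2}\leq\eps$, of each of the following kinds.
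\begin{enumerate}[i)]
\item A solution on some interval $[0,3T]$ with $\da=(\delta_{2T}-\delta_T)\otimes\mu$, where $\mu\geq0$ has mass $E$. It is not suitable.
\item A suitable solution in $C([0,1];L^2)$ with $\mathcal A(1)=-E$.
\end{enumerate}
\end{Theorem}

\subsection{A few extra comments}

Three questions remain open. The first is whether the same phenomenon occurs with $g=0$; our source is singular at the time $T$. The second is the best power $\kappa\in(0,1]$ for which $\exp(|B|^\kappa)\in L^1_{\rm loc}$ implies the energy identity. The third is whether a Leray-Hopf solution can violate the magneto-helicity identity. The field of Theorem \ref{ThMain} is regular enough for the criterion \cite[Theorem 8]{DS}, so it says nothing on this point.

\section{Vanishing of anomalous dissipation: Proof of Theorem \ref{ThPos}}
\label{positive}

We use a Littlewood-Paley form of the energy flux, as in \cite{CCFS}. Let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, where $\chi$ is smooth, radial, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. In this section $\|\cdot\|_r$ is the norm of $L^r((0,T_1)\times\R^d)$. Observe that \eqref{exp} implies $\|B\|_4<\infty$.

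Apply $S_j$ to \eqref{H1}-\eqref{H2}, test with $S_ju$ and $S_jB$, and integrate over $(0,t)$. As $j\to\infty$ the linear terms converge to $\mathcal A(t)$. Since $u,B\in L^4L^4$, the cubic terms other than the Hall term converge to the integral of
\[
(u\otimes u-B\otimes B):\nabla u+(u\times B)\cdot J ,
\]
which is zero. Next, $\int(S_jB\otimes S_jB):\nabla S_jJ\,dx=0$, so the Hall term contributes
\[
\int_0^t\!\!\int_{\R^d}\tau_j:\nabla S_jJ\,dx\,ds,\qquad \tau_j:=S_j(B\otimes B)-S_jB\otimes S_jB .
\]
It suffices to show that $\liminf_j\|\tau_j\|_2\|\nabla^2S_jB\|_2=0$.

Put $L:=S_{j-2}B$ and $H:=B-L$. Since $S_jL=L$ and $S_j(L\otimes L)=L\otimes L$,
\[
\tau_j=S_j(H\otimes B+L\otimes H)-S_jH\otimes S_jB-L\otimes S_jH .
\]
By \eqref{exp} there is $m$ such that $\|B\,\mathbf 1_{\{|B|>mj\}}\|_4\leq C4^{-j}$ for all $j\geq1$. Hence each of $B$, $L$ and $S_jB$ is the sum of a function bounded by $Cj$ and a function whose $L^4$ norm is at most $C4^{-j}$. This gives $\|\tau_j\|_2\leq Cj\|H\|_2+C4^{-j}$. As $\|\nabla^2S_jB\|_2\leq C2^j$, we obtain
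\[
\|\tau_j\|_2\|\nabla^2S_jB\|_2\leq Cj\,D_j+C2^{-j},\qquad D_j:=\|B-S_{j-2}B\|_2\,\|\nabla^2S_jB\|_2 .
\]
By Plancherel's theorem,
\[
\sum_jD_j\leq\sum_j\big(4^j\|B-S_{j-2}B\|_2^2+4^{-j}\|\nabla^2S_jB\|_2^2\big)\leq C\|\nabla B\|_2^2<\infty .
\]
Therefore $\liminf_jjD_j=0$, and the theorem follows. \qed

\section{Technicalities}
\label{tech}

\subsection{Recovering the velocity}

The next lemma reduces the construction of the examples to the EMHD equations.

\begin{Lemma}
\label{velocity}
Let $T_1\leq1$, and let $B$ be a weak solution of \eqref{EMHD} on $[0,T_1]$ with source $g_0$ and $\|B\|_{L^\infty L^2}\leq R$. Assume that
\[
\eta:=\|B\|_{L^6L^\infty}+\|\nabla B\|_{L^1L^\infty}
\]
is small enough in terms of $R$. Then there is $u\in C([0,T_1];L^2)$, with $u(0)=0$, such that $(u,B)$ is a weak solution to the HMHD equations with source $g:=g_0-\curl(u\times B)$, and
\[
\|u\|_{L^\infty(L^2\cap L^\infty)}+\|\nabla u\|_{L^2L^2}+\|g-g_0\|_{L^1L^2}\leq C_R\,\eta .
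\]
The two solutions have the same $\da$ and the same $\mathcal A$.
\end{Lemma}

\begin{proof}
Let $\mathbb P$ be the Leray projector. We solve
\[
u(t)=-\int_0^te^{(t-s)\Delta}\,\mathbb P\Div(u\otimes u-B\otimes B)(s)\,ds .
\]
The kernel of $e^{t\Delta}\mathbb P\Div$ has $L^1$ norm $Ct^{-1/2}$, which is in $L^{3/2}(0,1)$. Also $\|B\otimes B\|_{L^3(L^2\cap L^\infty)}\leq C\eta(R+\eta)$. The contraction principle gives a solution of norm at most $C_R\eta$ in $L^\infty(L^2\cap L^\infty)$.

The tensor $u\otimes u-B\otimes B$ is then of size $C_R\eta$ in $L^2L^2$. The linear Stokes theory gives the continuity of $u$, the bound on $\nabla u$, and $p\in L^2L^2$. Moreover
\[
\|\curl(u\times B)\|_{L^1L^2}\leq\|u\|_{L^\infty L^2}\|\nabla B\|_{L^1L^\infty}+\|\nabla u\|_{L^2L^2}\|B\|_{L^2L^\infty}\leq C_R\eta .
\]

Since $u\in L^4L^4\cap L^2H^1$ and $J\times B\in L^{4/3}L^{4/3}$, mollification shows that $u$ satisfies the local and global energy identities of the Navier-Stokes equations, with work $u\cdot(J\times B)$. We add them to the balances for $B$ and use
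\[
u\cdot(J\times B)+B\cdot\curl(u\times B)=-\Div\big(B\times(u\times B)\big).
\]
This gives the last assertion.
\end{proof}

\subsection{Paths and their cost}

The resistivity will be absorbed in the source at the very end. Until then we work with the residual of the ideal equation,
\[
\cR[B]:=\dt B+\curl(\curl B\times B).
\]
A \emph{piece} is a smooth compactly supported vector field $A$ on a set $[t',t'']\times\R^d$; its \emph{field} is $\curl A$. A \emph{path} from $U\in L^2$ to $U'\in L^2$ is a finite sequence of pieces on consecutive intervals $[t_{i-1},t_i]$, $1\leq i\leq m$. If $B^i$ are their fields, the \emph{cost} of the path is
\[
\|B^1(t_0)-U\|+\sum_{i=1}^m\int_{t_{i-1}}^{t_i}\|\cR[B^i]\|\,dt+\sum_{i=1}^{m-1}\|B^{i+1}(t_i)-B^i(t_i)\|+\|B^m(t_m)-U'\| .
\]
The path has \emph{size} at most $K$ if the number $m$, the duration $t_m-t_0$ and the $C^3_{t,x}$ norms of the pieces are at most $K$. The cost is subadditive under concatenation. Pieces whose supports are disjoint at each time can be added, and their residuals then add up.

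When $d=2$ we take $A=(-\varphi,0,\psi)$. Its field is $B=(\partial_2\psi,-\partial_1\psi,b)$, with $b:=\partial_2\varphi$. Writing $\{F,F'\}:=\partial_1F\,\partial_2F'-\partial_2F\,\partial_1F'$, one finds
\begin{equation}
\label{25d}
\cR[B]=(\partial_2R_1,-\partial_1R_1,R_2),\qquad R_1:=\dt\psi+\{b,\psi\},\qquad R_2:=\dt b+\{\psi,\Delta\psi\}.
\end{equation}

\subsection{A strong wave in a weak field}

Let
\[
W(\theta):=(-\sin\theta,\,0,\,\cos\theta),\qquad \Omega:=(-40,40)^2 .
\]
The field $W(nx_2)$ has modulus $1$ and is an eigenfield of the curl, so its residual vanishes. We now show that a modulated wave of this kind obeys \emph{linear} geometric optics in a background of size $n^{-1/2}$, provided that its fronts stay flat.

\begin{Lemma}
\label{lens}
Let $d=2$, $K\geq2$ and $0\leq S\leq4$. Let $\rho(s,x)$ and $\Psi(s,x)$ be smooth and compactly supported in $[0,S]\times\Omega$, and let $\phi(s,x_2)$ be smooth. Put
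\[
k:=\partial_2\phi,\qquad G:=(\partial_2\Psi,-\partial_1\Psi),\qquad v:=k\,(G_1,2G_2).
\]
Assume that near $\supp\rho$ one has $k\geq1$ and, for some smooth function $h$,
\begin{equation}
\label{optics}
\partial_s\phi+k^2G_2=0,\qquad \partial_s\rho+v\cdot\nabla\rho+\tfrac12\rho\Div v=0,\qquad \Div v=hG_2 .
\end{equation}
Assume also that the derivatives of order at most $6$ of $\rho$ and $\Psi$, and those of $\phi$ and $h$ on $\supp\rho$, are bounded by $K$.

Then for every $n\geq1$ there is a path with one piece from $\rho(0)W(n\phi(0))$ to $\rho(S)W(n\phi(S))$. Its duration is $Sn^{-1/2}$, its cost is at most $K^Cn^{-1/2}$ and its size is at most $K^Cn^4$, where $C$ is universal. At time $t$ it is supported in $\supp\rho(s)\cup\supp\Psi(s)$, where $s=n^{1/2}t$.
\end{Lemma}

\begin{proof}
Write $k':=\partial_2k$, and define
\[
\alpha:=\frac\rho k,\qquad \beta:=\frac{\partial_2\rho}{k}-\frac{h\rho}{2k^2},\qquad \sigma:=\frac{\partial_2\alpha-\beta}{k}.
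\]
With $s=n^{1/2}t$, we take
\[
\psi:=n^{-1/2}\Psi+w,\qquad w:=n^{-1}\alpha\cos n\phi,\qquad \varphi:=n^{-1}\alpha\sin n\phi+n^{-2}\sigma\cos n\phi .
\]
The statements on the size and on the support are clear.

Let $O(n^{-j})$ denote a finite sum of terms $n^{-j'}c(s,x)e^{imn\phi}$ with $j'\geq j$ and $|m|\leq2$, where $c$ and those of its derivatives which occur below are bounded by $K^C$. The operators $\partial_2$ and $\partial_s$ raise the order by one. The operator $\partial_1$ does not, because $\phi$ is independent of $x_1$. In particular
\begin{equation}
\label{bracket}
\{O(n^{-i}),O(n^{-j})\}=O(n^{1-i-j}).
\end{equation}
We have
\begin{eqnarray}
\label{bexp}
b&=&\rho\cos n\phi+n^{-1}\beta\sin n\phi+O(n^{-2}),\\
\label{wexp}
\Delta w&=&-nk\rho\cos n\phi-(2\partial_2\rho-k'\rho/k)\sin n\phi+O(n^{-1}).
\end{eqnarray}
Thus $B=\rho W(n\phi)+n^{-1/2}(G,0)+O(n^{-1})$, and the two end terms of the cost are at most $K^Cn^{-1/2}$. As the duration is $Sn^{-1/2}$, it remains to prove that $|\nabla R_1|+|R_2|\leq K^C$. By \eqref{25d},
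\begin{eqnarray*}
R_1&=&n^{1/2}L_1+\{b,w\}+\partial_s\Psi,\\
R_2&=&n^{1/2}L_2+\{w,\Delta w\}+n^{-1/2}\{w,\Delta\Psi\}+n^{-1}\{\Psi,\Delta\Psi\},
\end{eqnarray*}
where
\[
L_1:=\partial_sw+n^{-1}G\cdot\nabla b,\qquad L_2:=\partial_sb-n^{-1}G\cdot\nabla\Delta w .
\]
The last term of $R_1$ and the last two terms of $R_2$ satisfy the required bound.

\paragraph{Linear terms.}
Since $\Div G=0$, the first equation in \eqref{optics} gives
\[
\Div v=2k'G_2+k\,\partial_2G_2=-\partial_sk/k .
\]
The definition of $\beta$ gives $k^2G_2\beta=kG_2\partial_2\rho-\frac12\rho\Div v$. Note also that $v\cdot\nabla\rho=kG\cdot\nabla\rho+kG_2\partial_2\rho$.

When \eqref{bexp} and \eqref{wexp} are inserted in $L_1$ and $L_2$, the leading terms are multiples of $\partial_s\phi+k^2G_2$ and vanish. What is left is
\begin{eqnarray*}
L_1&=&n^{-1}\big(\partial_s\alpha+G\cdot\nabla\rho+kG_2\beta\big)\cos n\phi+O(n^{-2}),\\
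L_2&=&\big(\partial_s\rho-k^2G_2\beta+kG\cdot\nabla\rho+2kG_2\partial_2\rho\big)\cos n\phi+O(n^{-1}).
\end{eqnarray*}
By the identities above, the second parenthesis and $k$ times the first one are both equal to $\partial_s\rho+v\cdot\nabla\rho+\frac12\rho\Div v=0$. Hence $\nabla L_1$ and $L_2$ are $O(n^{-1})$.

\paragraph{Quadratic terms.}
By \eqref{bexp} and \eqref{wexp}, $b=nkw+O(n^{-1})$ and $\Delta w=-n^2k^2w+O(1)$. Using \eqref{bracket}, $w=O(n^{-1})$ and $\partial_1k=0$, we get
\begin{eqnarray*}
\{b,w\}&=&-nk'\,w\,\partial_1w+O(n^{-1})\ =\ O(n^{-1}),\\
\{w,\Delta w\}&=&-2n^2kk'\,w\,\partial_1w+O(1)\ =\ O(1).
\end{eqnarray*}
So $\nabla\{b,w\}$ and $\{w,\Delta w\}$ are bounded by $K^C$.
\end{proof}

The second equation in \eqref{optics} is solved by $\rho(s,X(s,x))=\rho(0,x)\,(\det\nabla X(s,x))^{-1/2}$, where $X$ is the flow of $v$. This evolution is an isometry of $L^2$.

\section{One step of the cascade}
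\label{step}

In this section $d=2$. Let $Q:=[-\frac12,\frac12]^2$ and
\[
P_n(x):=\mathbf 1_Q(x)\,W(nx_2),
\]
and let $c_1,\dots,c_4$ be the points $(\pm20,\pm20)$. We turn the packet $P_n$ into four packets of about half its side and about twice its wave number. The total energy is unchanged and the amplitude increases slightly.

\begin{Proposition}
\label{onestep}
There are constants $\theta>0$ and $C_0$ such that the following holds for all large $n$. If $a$ and $n'/n$ belong to $[1,6/5]$, there is a path from $P_n$ to
\[
\sum_{j=1}^4a\,P_{n'}\big(2a(x-c_j)\big),
\]
supported in $\Omega$, with cost at most $C_0n^{-\theta}$ and size at most $n^{C_0}$.
\end{Proposition}

\begin{proof}
Set $\Lambda:=2an'/n\in[2,3]$. The target has amplitude $a$ and wave number $\Lambda n$, on four squares of total area $a^{-2}$.

Let $\gamma$ be a small parameter, to be chosen as a negative power of $n$. In every use of Lemma \ref{lens} below, $K$ is bounded by a fixed power of $1/\gamma$. We first replace $\mathbf 1_Q$ by a smooth function $\rho$, supported in $Q$, with values in $[0,1]$, and equal to $1$ at distance $\gamma$ from $\partial Q$. This costs $C\gamma^{1/2}$. In the first two moves, the function $\Psi$ is multiplied by a fixed cutoff, supported in $\Omega$ and equal to $1$ on $[-3,3]\times[-2,11]$.

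\paragraph{First move: compression.}
Take
\[
\Psi=x_1(x_2-1),\qquad \phi=k(s)(x_2-1)+1,\qquad k(s)=\frac1{1-s},\qquad S=1-a^{-2}.
\]
Then $G=(x_1,1-x_2)$, the first equation of \eqref{optics} holds, and $\Div v=-k$. The flow of $v$ multiplies $x_1$ by $k$ and $1-x_2$ by $k^{-2}$. So $G_2\geq1/8$ on $\supp\rho$, and we may take $h=-k/(1-x_2)$.

At $s=S$ we have $k=a^2$. The square $Q$ has become a rectangle of width $a^2$ and height $a^{-4}$, lying in $\{-\frac12\leq x_2<1\}$, and the amplitude has been multiplied by $a$.

\paragraph{Second move: refraction.}
Let $k(x_2)$ be smooth and nondecreasing, equal to $a^2$ for $x_2\leq1$ and to $\Lambda$ for $x_2\geq2$, with uniformly bounded derivatives. Take
\[
\Psi=-\frac{x_1}{k(x_2)^2},\qquad \phi=\int_0^{x_2}k(z)\,dz-s+{\rm const},\qquad S=4,
\]
the constant being chosen to match the phase at the end of the first move. Then $G_2=k^{-2}$, the first equation of \eqref{optics} holds, and
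\[
v=\big(2x_1k'/k^2,\ 2/k\big),\qquad \Div v=0 .
\]
Along the flow, $x_1/k(x_2)$ is constant and $\int_0^{x_2}k$ grows at rate $2$. The vertical speed lies in $[2/3,2]$, so at $s=4$ the rectangle has moved into $\{2\leq x_2\leq9\}$. On the rectangle the flow map is therefore affine, with linear part ${\rm diag}(\Lambda/a^2,\,a^2/\Lambda)$.

We have reached a state within $C\gamma^{1/2}$ of $a\,\mathbf 1_R\,W(\Lambda nx_2+{\rm const})$, where $R\subset[-\frac32,\frac32]\times[2,9]$ is a rectangle of area $a^{-2}$. The amplitude and the wave number are now the right ones. It remains to change the shape of the support.

\paragraph{Third move: rearrangement.}
Call \emph{tiles} the squares of the grid $\gamma\Z^2$. The tiles contained in $R$, and those contained in the four target squares, form two families of total area $a^{-2}-O(\gamma)$. We discard tiles of total area $O(\gamma)$ so that the families have the same cardinality.

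To each tile of the first family we attach the envelope $a\zeta$. Here $\zeta$ is a translate of one smooth function with values in $[0,1]$, which vanishes outside the tile and within $\gamma^2$ of its boundary, and equals $1$ in the tile at distance $2\gamma^2$ from the boundary. Replacing $a\mathbf 1_R$ by the sum of these envelopes costs $C\gamma^{1/2}$.

One tile can be translated by a bounded vector $V$ as follows. Apply Lemma \ref{lens} with $S=1$, $k=\Lambda$, $h=0$ and
\[
\rho=a\zeta(x-sV),\qquad \phi=\Lambda\big(x_2-\tfrac12sV_2\big)+{\rm const}.
\]
For $\Psi$ take an affine function with $G=(V_1/\Lambda,\,V_2/(2\Lambda))$, multiplied by a cutoff which moves with the tile, is supported inside it, and equals $1$ near $\supp\rho$. To each of the other tiles apply the lemma with $V=0$, and add all the pieces. This is legitimate as long as the moving tile does not overlap the others.

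Fix a horizontal row of tiles in $\{10\leq x_2\leq11\}$. We move the tiles one at a time, starting with the highest. Each one goes up to this row, then along it, then vertically to a free target position. The target positions are filled in order of decreasing distance from the row. No overlap occurs, since the target columns do not meet $R$.

A vertical translation by $V_2$ shifts the phase of the wave by $-n\Lambda V_2/2$. We shorten the last translation of each tile by at most $4\pi/(\Lambda n)$, so that its phase agrees with that of the target. We then put the envelope back at its exact position, at a cost $\gamma^{-C}n^{-1}$. When all the tiles have been moved, the state is within $C\gamma^{1/2}$ of the target.

\paragraph{Conclusion.}
Lemma \ref{lens} has been used $O(\gamma^{-4})$ times. Hence, for some universal $C_1$, the cost is at most $C_1\gamma^{1/2}+\gamma^{-C_1}n^{-1/2}$ and the size is at most $\gamma^{-C_1}n^4$. We take $\gamma=n^{-2\theta}$ with $\theta(2C_1+1)=1/2$.
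\end{proof}

\section{Anomalous dissipation: Proof of Theorem \ref{ThMain}}
\label{proofmain}

The constants below may depend on $E$, but not on the integer $q_0$, which is taken large.

\subsection{Iteration when $d=2$}

For $q\geq q_0$ set
\[
n_q:=q^{2/\theta},\qquad K_q:=n_q^{C_0},\qquad a_q:=q^M,\qquad \ell_q:=\sqrt{2E}\;2^{-q}/a_q .
\]
The universal exponent $M$ is chosen so large that
\begin{equation}
\label{choiceM}
K_q^3\,a_q^{-1/2}\leq q^{-2}.
\end{equation}
The ratios $n_{q+1}/n_q$ and $a_{q+1}/a_q$ lie in $[1,6/5]$ when $q_0$ is large.

A \emph{cell} of generation $q$ is a square $c+\ell_q\Omega$. For generation $q_0$ we take a square array of $4^{q_0}$ adjacent cells. The cell with centre $c$ has four \emph{children}, the cells of the next generation with centres $c+\ell_qc_j$. They are disjoint and contained in their parent, because $\ell_{q+1}\leq\ell_q/2$. Summing over the $4^q$ centres of generation $q$, define
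\[
U_q(x):=\sum_ca_q\,P_{n_q}\big((x-c)/\ell_q\big),\qquad\text{so that}\qquad \|U_q\|^2=4^qa_q^2\ell_q^2=2E .
\]

Apply Proposition \ref{onestep} with $n=n_q$, $n'=n_{q+1}$ and $a=a_{q+1}/a_q$. In each cell, rescale the resulting path by
\[
A\longmapsto a_q\ell_q\,A\big(a_qt/\ell_q^2,\,(x-c)/\ell_q\big).
\]
This multiplies the field by $a_q$, the residual by $a_q^2\ell_q^{-2}$ and the cost by $a_q\ell_q$. Running the $4^q$ copies simultaneously multiplies the cost by $2^q$. We obtain a path from $U_q$ to $U_{q+1}$, called \emph{stage} $q$, whose cost is at most $Cq^{-2}$.

Let $\Sigma_q$ be the closure of the union of the cells of generation $q$. Stage $q$ is supported in $\Sigma_q$, has at most $K_q$ pieces, and satisfies
\begin{equation}
\label{raw}
\text{duration}\leq CK_q\ell_q^2/a_q,\qquad |\Sigma_q|\leq Ca_q^{-2},\qquad |\nabla^mB|\leq CK_qa_q\ell_q^{-m}\quad(m\leq2).
\end{equation}

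\subsection{The case $d=3$}

We multiply the pieces of stage $q$ by a cutoff $\chi_q(x_3)$, equal to $1$ for $|x_3|\leq\frac12$ and to $0$ for $|x_3|\geq\frac12+\ell_q$, with $|\partial_3^m\chi_q|\leq C\ell_q^{-m}$. We replace $U_q$ by $\mathbf 1_{\{|x_3|\leq1/2\}}U_q$, and $\Sigma_q$ by its product with $\{|x_3|\leq\frac12+\ell_q\}$. The bounds \eqref{raw} still hold, and so does $\|U_q\|^2=2E$.

In the slab $|x_3|\leq\frac12$ nothing has changed. The rest of $\Sigma_q$ has measure at most $C\ell_qa_q^{-2}$, and there
\[
|B|\leq CK_qa_q,\qquad |\cR[B]|\leq CK_q^2a_q^2\ell_q^{-2}.
\]
Its contribution to the cost is thus at most $CK_q^3\ell_q^{1/2}$. Since $\ell_q\leq C/a_q$, this is at most $Cq^{-2}$ by \eqref{choiceM}. From now on the two dimensions are treated together.

\subsection{Gluing}

We concatenate the stages $q\geq q_0$ and make the result smooth in time.

First we reparametrize each piece so that it is stationary near its two ends. We use a change of time whose derivative lies in $[0,2]$, and which is the identity outside arbitrarily short intervals. This adds arbitrarily little to the cost.

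Then, between the last value $A^-$ of a piece and the first value $A^+$ of the next, we insert
\[
(1-\lambda(t))A^-+\lambda(t)A^+ ,
\]
where $\lambda$ increases smoothly from $0$ to $1$ and is constant near the ends of a short interval. As this interval shrinks, the integral of $\|\cR\|$ over it tends to $\|\curl A^+-\curl A^-\|$. The insertion between stages $q$ and $q+1$ is counted in stage $q$. The bounds \eqref{raw} survive, by convexity.

We obtain a smooth field $B$ on $[0,T)\times\R^d$, where $[0,T)$ is the union of consecutive intervals $I_q=[t_q,t_{q+1}]$. It is stationary near each $t_q$, and $\|B(t_q)-U_q\|\leq Cq^{-2}$. On $I_q$ it is supported in $\Sigma_q$. By \eqref{raw} and \eqref{choiceM},
\begin{equation}
\label{integral}
\int_{I_q}\Big(\|\cR[B]\|+\|\Delta B\|+\|\nabla B\|^2\Big)dt\leq C\big(q^{-2}+K_q^3/a_q\big)\leq Cq^{-2}.
\end{equation}
For the same reason there is a universal $N$ such that
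\begin{equation}
\label{pointwise}
T-t_q\leq C4^{-q},\qquad |\nabla^mB|\leq Cq^N2^{mq}\ \text{ on }I_q\quad(m\leq2).
\end{equation}

\subsection{The energy balance}

Set $g_0:=\cR[B]-\Delta B$ for $t<T$, and extend $B$ and $g_0$ by zero for $t\geq T$. By \eqref{integral},
\[
\|g_0\|_{L^1L^2}+\|\nabla B\|_{L^2L^2}^2\leq C/q_0 .
\]
The Hall term does no work on smooth fields, so $\big|\frac d{dt}\|B\|\big|\leq\|\cR[B]\|$ for $t<T$. Consequently $\|B(t)\|=\sqrt{2E}+O(q^{-2})$ on $I_q$, and
\[
\lim_{t\to T^-}\tfrac12\|B(t)\|^2=E .
\]
On the other hand $|\Sigma_q|\to0$, so $B(t)$ tends weakly to $0$ in $L^2$ as $t\to T^-$. Thus $B$ is a weak solution of \eqref{EMHD} on $[0,1]$ with source $g_0$. It is smooth before $T$ and zero from $T$ on. Hence $\mathcal A(t)=0$ for $t<T$ and $\mathcal A(t)=-E$ for $t\geq T$.

On $I_q$, \eqref{pointwise} gives $2^q\leq C(T-t)^{-1/2}$ and $q\leq C|\log(T-t)|$. Part iv) follows. In particular $B\in L^4L^4$, and every term of \eqref{local} other than the time derivative is an integrable function or the divergence of one.

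Multiply the local identity, which holds for $t<T$, by a test function, and integrate up to a time tending to $T$. We find that $\frac12|B(t)|^2dx$ has a weak limit $\mu$ and that $\da=-\delta_T\otimes\mu$. The measure $\mu$ has mass $E$ and is carried by the compact null set $\bigcap_q\Sigma_q$. For $q_0$ large, this proves the theorem for the EMHD equations.

Finally \eqref{pointwise} gives
\[
\|B\|_{L^6L^\infty}+\|\nabla B\|_{L^1L^\infty}\leq C\sum_{q\geq q_0}q^N2^{-q/3},
\]
which tends to $0$ as $q_0\to\infty$. Lemma \ref{velocity} then provides $u$ and $g$, with the same $\da$ and $\mathcal A$ and with the bounds of Part ii). On $[0,T)$, $u$ is a bounded solution of the Navier-Stokes equations with zero datum and smooth compactly supported force, so it is smooth there. Hence so is $g$, and its support lies in that of $B$. \qed

\section{Sign and time structure: Proof of Theorem \ref{ThVar}}
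\label{proofvar}

Both examples are modifications of the field $B$ of Section \ref{proofmain}. We construct them for \eqref{EMHD}. In each case the norms required by Lemma \ref{velocity} are small when $q_0$ is large, and that lemma gives the result for the HMHD equations.

\subsection{Proof of Part i)}

Keep $B=0$ on $[T,2T]$, and set $B(t):=-B(3T-t)$ for $2T<t\leq3T$. The new field is weakly continuous, and $\cR[B](t)=\cR[B](3T-t)$ on the last interval. So the source $\cR[B]-\Delta B$ obeys the same bounds as before, up to a factor $2$.

The argument of Section \ref{proofmain}, applied on each side, gives $\da=(\delta_{2T}-\delta_T)\otimes\mu$. It also gives $\mathcal A=-E$ on $[T,2T]$ and $\mathcal A=0$ elsewhere. Thus $B$ is a Leray-Hopf solution which is not suitable.

\subsection{Proof of Part ii)}

We let different cells reach infinite frequency at different times. Take $q_0=2^{m_0}$ and $B^{m_0}:=B$. For $m>m_0$ put $w_m:=8^{-2^m}$, and call \emph{late} the cells of generation $2^m$ which are among the two upper children of their parent. We obtain $B^m$ from $B^{m-1}$ as follows. When a late cell of generation $2^m$ is about to begin stage $2^m$, we freeze the field in it for a time $w_m$, and we postpone all that follows in that cell by $w_m$. Let $g_0^m$ be the corresponding source.

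\paragraph{Bounds.}
In $B^m$, the cells of generation $q$ fall into at most $q$ classes of equal size, according to their total delay. The cells of one class go through stage $q$ simultaneously. By the Cauchy-Schwarz inequality, \eqref{integral} and \eqref{pointwise}, stage $q$ contributes at most
\begin{itemize}
\item $Cq^{-3/2}$ to $\|g_0^m\|_{L^1L^2}$,
\item $Cq^{-2}$ to $\|\nabla B^m\|^2_{L^2L^2}$,
\item $Cq^{N+1}2^{-q/3}$ to $\|B^m\|_{L^6L^\infty}+\|\nabla B^m\|_{L^1L^\infty}$.
\end{itemize}
A pause placed before stage $q$ lasts $8^{-q}$. By \eqref{pointwise}, these pauses contribute at most $Cq^{2N+1}2^{-q/3}$ to each of the three quantities.

All these bounds are summable in $q$, uniformly in $m$, and the sums are small when $q_0$ is large. If $m'>m$, the fields $B^m$ and $B^{m'}$ agree during the stages $q<2^{m+1}$. So $B^m$ and $g_0^m$ converge in the above norms, to limits $B^\sharp$ and $g_0^\sharp$.

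\paragraph{Continuity.}
The last generations of $B^m$ form $2^{m-m_0}$ classes, whose delays differ by at least $w_m$. Each class loses the energy $2^{m_0-m}E$ at its own final time, by the argument of Section \ref{proofmain}. Hence $B^m$ is a suitable solution with $\mathcal A(1)=-E$. At any time, its oscillation in $L^2$ is at most $C2^{(m_0-m)/2}$.

Consider a class of $B^{m-1}$, with delay $\delta$. In its cells, $B^m$ and $B^{m-1}$ differ only for
\[
t\in[\,t_{2^m}+\delta,\ T+\delta+w_m\,].
\]
The length of this interval is at most $C4^{-2^m}+w_m$, which is smaller than $w_{m-1}$ when $q_0$ is large. So at any time at most one class is concerned, and
\[
\sup_t\|B^m(t)-B^{m-1}(t)\|\leq C2^{(m_0-m)/2}.
\]
Therefore $B^m\to B^\sharp$ in $L^2$, uniformly in time, and $B^\sharp\in C([0,1];L^2)$.

\paragraph{Passage to the limit.}
The convergence holds in $L^\infty L^2\cap L^4L^4\cap L^2H^1$, and $g_0^m\to g_0^\sharp$ in $L^1L^2$. This is enough to pass to the limit in \eqref{EMHD}, \eqref{global} and \eqref{local}. We conclude that $B^\sharp$ is a suitable Leray-Hopf solution, strongly continuous in time, with $\mathcal A(1)=-E$. \qed

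\end{document}
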